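\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\title[Sharp maximal estimates with a rough magnetic field]
{Sharp maximal estimates for the Fokker-Planck operator with a strong or rough magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal estimate for the magnetic Fokker-Planck operator on the torus is known for Lipschitz fields in dimensions two and three. We prove it in every dimension for fields of bounded mean oscillation, and we show that it can fail as soon as the mean oscillation is allowed to diverge at small scales, however slowly. We also determine the growth of the best constant. For fields of norm at most $M$ in $C^{0,\alpha}$, $0\le\alpha\le1$, its exact order is $M^{1/(1+3\alpha)}$. This is $M^{1/4}$ for Lipschitz fields and $M$ for bounded fields.
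\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A maximal estimate for a kinetic Fokker-Planck operator bounds the transport part and the diffusion part separately by the full operator, and so identifies its domain. For the Kolmogorov operator such an estimate was proved by F.~Bouchut \cite{Bou}. Global estimates in the presence of a potential were developed by F.~H\'erau and F.~Nier \cite{HerN} and by B.~Helffer and F.~Nier \cite{HelN}.

The magnetic case was first treated by Z.~Karaki \cite{Ka}, who used nilpotent Lie algebras to obtain the maximal estimate on $\T^2$ and $\T^3$ for Lipschitz fields. B.~Helffer and Z.~Karaki \cite{HK}, and then W.-X.~Li and J.~Zeng \cite{LZ}, passed to the whole space and added an electric potential. When the potential is zero, their maximal estimates require a bounded $C^1$ field with bounded gradient. These works do not quantify the dependence of the constant on the field. For a strong constant field and a quadratic potential, the norm of the semigroup is computed in \cite{Ka2}.

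In this article we stay in the setting of \cite{Ka}, without electric potential. We ask how rough the field may be, and how fast the constant grows with the field.

\subsection{Statement of the results}
Let $d\ge2$. A \emph{magnetic field} is a square integrable function $B$ on $\T^d=\R^d/\mathbb Z^d$ whose values are real antisymmetric $d\times d$ matrices. We put
\[
Y_B=v\cdot\nabla_x+(B(x)v)\cdot\nabla_v,\qquad P_B=Y_B-\Delta_v,\qquad K_B=P_B+\frac{|v|^2}4-\frac d2 .
\]
For $d=2,3$, $K_B$ is the operator of \cite{Ka}. It is defined on the Schwartz space $\cS=\cS(\T^d\times\R^d)$, and $\mathbf K_B$ denotes its closure in $L^2(\T^d\times\R^d)$.

\begin{notation}~
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm, $\langle v\rangle=(1+|v|^2)^{1/2}$, and
$\|u\|_{\tilde B^2}^2=\sum_{|\gamma|+|\gamma'|\le2}\|v^\gamma\partial_v^{\gamma'}u\|^2$.
\item $\cC(B)\in(0,+\infty]$ is the best constant in the maximal estimate
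\begin{equation}\label{max}
\|Y_Bu\|+\|u\|_{\tilde B^2}\le\cC(B)\,\big(\|K_Bu\|+\|u\|\big),\qquad\forall u\in\cS .
\end{equation}
\item Regarding $B$ as a periodic function on $\R^d$, we set, for $0\le\alpha\le1$,
\[
[B]_\alpha=\operatorname*{ess\,sup}_{x\ne y}\frac{|B(x)-B(y)|}{|x-y|^\alpha}.
\]
\item $B_Q$ is the mean of $B$ on a cube $Q\subset\R^d$, $\bar B$ is its mean on $\T^d$, and
\[
\operatorname{osc}(B,Q)=\frac1{|Q|}\int_Q|B-B_Q|\,dx,\qquad\|B\|_*=\sup_Q\operatorname{osc}(B,Q).
\]
We write $B\in\mathrm{BMO}$ when $\|B\|_*<\infty$.
\end{itemize}
\end{notation}

The main theorem of \cite{Ka} says that, for $d=2,3$, $\cC$ is bounded on bounded sets of Lipschitz fields. Our first result is the following.

\begin{thm}\label{upper}
For every $d\ge2$ there is a constant $C_d$ with the following properties.
\begin{enumerate}
\item[i)] If $B\in\mathrm{BMO}$, then $\cC(B)\le C_d\,(1+\|B\|_*+|\bar B|)$.
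\item[ii)] If $0\le\alpha\le1$ and $[B]_\alpha<\infty$, then $\cC(B)\le C_d\,(1+[B]_\alpha)^{1/(1+3\alpha)}$.
\end{enumerate}
\end{thm}

Part i) allows discontinuous and unbounded fields. The bound in ii) does not change when an arbitrarily strong constant field is added to $B$. Both the exponent and the condition on the mean oscillation are optimal.

\begin{thm}\label{lower}
Let $d\ge2$.
\begin{enumerate}
\item[i)] There is $c>0$ such that, for all $\alpha\in[0,1]$ and $M\ge1$, some smooth field $B$ satisfies
\[
\|B\|_{L^\infty}+[B]_\alpha\le M\qquad\text{and}\qquad\cC(B)\ge c\,M^{1/(1+3\alpha)}.
\]
\item[ii)] Let $\omega:(0,1]\to[1,\infty)$ satisfy $\omega(\ell)\to\infty$ as $\ell\to0$. There is a field $B\in\bigcap_{p<\infty}L^p(\T^d)$ such that $\operatorname{osc}(B,Q)\le\omega(\ell)$ for every cube $Q$ of side $\ell\le1$, and $\cC(B)=+\infty$.
\end{enumerate}
\end{thm}

When $d=3$, these examples correspond to vector fields $(0,0,b(x_1,x_2))$, which are divergence free. Taking $\alpha=1$ in the two theorems, we see that the best constant in the main theorem of \cite{Ka}, for fields of Lipschitz norm at most $M\ge1$, is comparable to $M^{1/4}$.

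\begin{cor}\label{domain}
If $B\in\mathrm{BMO}$, then $\mathbf K_B$ is maximally accretive and
\[
D(\mathbf K_B)=\{u\in L^2:\ K_Bu\in L^2\}=\{u\in L^2:\ \|u\|_{\tilde B^2}<\infty,\ Y_Bu\in L^2\}.
\]
\end{cor}

For the upper bounds we freeze the field along a classical trajectory and average over all trajectories. Freezing along the flow is a familiar method for Kolmogorov operators, see \cite{DM,CZ}. The sharp exponent comes from Proposition \ref{local}, a localized estimate which is uniform in the frozen field and has no term of order zero.

For the lower bounds we build a tree of channels with magnetic walls. It splits a beam repeatedly and reduces its angular width, with a summable loss at each generation. Each channel carries an approximate first integral, modeled on the invariants of H.~R.~Lewis and P.~G.~L.~Leach \cite{LL}. Branching is used in a similar spirit for heat transport in \cite{TD}.

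\medskip
\noindent\textbf{Organization of the article:}
Section 2 collects the basic estimates and treats constant fields. Theorem \ref{upper} is proved in Section 3 and Theorem \ref{lower} in Section 4. The appendix contains the proof of Corollary \ref{domain}.

\section{Review of basic estimates and the constant field model}

In Sections 2 and 3, $C$ denotes constants which depend only on $d$.

\subsection{Energy estimates and smooth fields}
The operator $Y_B$ is skew-symmetric on $\cS$ and commutes with radial functions of $v$. In particular $K_B$ is accretive. For bounded continuous fields, an estimate of the following kind appears in \cite[Lemma 2.1]{LZ}.

\begin{lem}\label{weight}
For every magnetic field $B$ and every $u\in\cS$,
\[
\|\langle v\rangle^2u\|+\|\langle v\rangle\nabla_vu\|\le C(\|K_Bu\|+\|u\|).
\]
\end{lem}

\begin{proof}
Apply the Cauchy-Schwarz inequality to the left side of
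\[
\operatorname{Re}\langle K_Bu,\langle v\rangle^2u\rangle=\|\langle v\rangle\nabla_vu\|^2-d\|u\|^2+\int\Big(\frac{|v|^2}4-\frac d2\Big)\langle v\rangle^2|u|^2 .\qedhere
\]
\end{proof}

This lemma and the maximal estimate for $B=0$ already give $\cC(B)\le C(1+\|B\|_{L^\infty})$. The work below is needed for unbounded fields and for $\alpha>0$.

We also recall some standard facts, see \cite[Proposition 5.5]{HelN} and \cite{Ka}.

\begin{lem}\label{smooth}
Let $B$ be smooth. Then $K_B$ is hypoelliptic and essentially maximally accretive on $C_0^\infty(\T^d\times\R^d)$. The semigroup $e^{-t(\mathbf K_B+d/2)}$ preserves positivity and does not increase the $L^1$ and $L^\infty$ norms.
\end{lem}

\begin{proof}
The fields $\partial_{v_j}$ and $[\partial_{v_j},Y_B]$ span the tangent space, so $K_B$ and its formal adjoint $K_B^*$ are hypoelliptic by H\"ormander's theorem \cite{Ho}. If $g\in L^2$ and $(K_B^*+1)g=0$, then $g$ is smooth. For real radial $\chi\in C_0^\infty(\R^d_v)$ we then have
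\[
\|\chi g\|^2\le\operatorname{Re}\langle(K_B^*+1)(\chi g),\chi g\rangle=\|g\nabla\chi\|^2 .
\]
Dilating $\chi$ gives $g=0$, so $(K_B+1)C_0^\infty$ is dense. The last assertion holds for $e^{-tY_B}$ and for $e^{-t(-\Delta_v+|v|^2/4)}$, and it passes to the closure of the sum by Trotter's product formula \cite{Tr}.
\end{proof}

\subsection{A uniform estimate for constant fields}
Let $A$ be a constant real antisymmetric matrix. On $\R^{1+2d}$, with variable $z=(t,y,w)$, we consider
\[
\cP_A=\partial_t+w\cdot\nabla_y+(Aw)\cdot\nabla_w-\Delta_w .
\]

\begin{lem}\label{const}
For $\lambda>0$, $\cP_A+\lambda$ is a bijection of $\cS(\R^{1+2d})$, and
\[
\lambda\|U\|+\lambda^{1/2}\|\nabla_wU\|+\|\nabla_w^2U\|\le C\|(\cP_A+\lambda)U\|,
\]
with $C$ independent of $A$ and $\lambda$. If $A=0$, then $\|\,|D_y|^{2/3}U\|$ satisfies the same bound.
\end{lem}

\begin{proof}
The case $A=0$ is that of \cite{Bou}; the following argument covers all $A$. The Fourier transform in $(y,w)$ turns $\cP_A$ into $\partial_t+(A\eta-\xi)\cdot\nabla_\eta+|\eta|^2$. The flow of $\dot\eta=A\eta-\xi$ preserves the measure, and it is linear in $(\xi,\eta)$ with coefficients $O(1+|t|)$. Along a characteristic, the equation $(\cP_A+\lambda)U=F$ is solved by
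\[
\hat U(t)=\int_{-\infty}^te^{-\lambda(t-s)-\int_s^ta}\,\hat F(s)\,ds,\qquad a(t)=|\eta(t)|^2 .
\]
This formula gives the bijectivity. The bounds on $U$ and $\nabla_wU$ follow from $\operatorname{Re}\langle F,U\rangle=\lambda\|U\|^2+\|\nabla_wU\|^2$.

Since $\dot\eta(t)=e^{tA}\dot\eta(0)$, the length $|\eta(t)-\eta(t-\tau)|$ does not depend on $t$. Hence $|\eta(t)|\le2|\eta(t-\tau)|+|\eta(t-2\tau)|$, and $a(t)\le5a(t-\tau)+5a(t-2\tau)$. Integration over $0<\tau<(t-s)/2$ gives
\[
(t-s)\,a(t)\le15\int_s^ta .
\]
The kernel $1_{s<t}\,a(t)e^{-\int_s^ta}$ therefore has integral at most $15$ in $s$, and at most $1$ in $t$. Schur's test and integration over all characteristics give $\|\Delta_wU\|\le\sqrt{15}\,\|F\|$.

If $A=0$, then $\int_s^ta\ge|\xi|^2(t-s)^3/12$, and Young's inequality gives the last assertion.
\end{proof}

\subsection{Localization without a term of order zero}
Let $\rho(z)=\langle z\rangle^{-2d-4}$. We denote by $\delta_h$ the difference operator in the position variable, so that $\delta_hU=U(t,y+h,w)-U(t,y,w)$.

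\begin{prop}\label{local}
Let $U$ be smooth and bounded together with all its derivatives. Then, uniformly in $A$,
\begin{equation}\label{loc1}
\|\rho\nabla_w^2U\|\le C\big(\|\rho\,\cP_AU\|+\|\rho\nabla_wU\|\big).
\end{equation}
Moreover, for $|h|\le1$,
\begin{equation}\label{loc2}
\|\rho\,\delta_h\nabla_wU\|\le C|h|^{1/3}\big(\|\rho\,\cP_0U\|+\|\rho\nabla_wU\|\big).
\end{equation}
\end{prop}

\begin{proof}
By a radial cut-off in $z$ and dominated convergence, we may assume that $U$ is a Schwartz function. Write $\cP=\cP_A$ and $\cR=(\cP+\lambda)^{-1}$.

\textbf{Step 1. Weighted bounds for $\cR$.}
Since $(Aw)\cdot\nabla_w\rho=0$, we have $|\cP\rho|+|\nabla_w\rho|+|\nabla_w^2\rho|\le C\rho$. Thus, for a Schwartz function $F$, the function $V=\rho\cR F$ satisfies
\[
|(\cP+\lambda)V-\rho F|\le C(|V|+|\nabla_wV|).
\]
We fix $\lambda$, depending only on $d$, so large that this error is absorbed in Lemma \ref{const}. We obtain
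\begin{equation}\label{R1}
\|\rho\nabla_w^k\cR F\|\le C\|\rho F\|,\qquad k=0,1,2 .
\end{equation}
For $V=\rho\cR\partial_{w_j}F$, the energy identity and one integration by parts give
\[
\lambda\|V\|^2+\|\nabla_wV\|^2\le C(\|\rho F\|+\|V\|)(\|V\|+\|\nabla_wV\|).
\]
So, if $\lambda$ was chosen large enough,
\begin{equation}\label{R2}
\|\rho\,\cR\nabla_wF\|\le C\|\rho F\|.
\end{equation}
Finally let $A=0$, $|h|\le1$ and $V=\rho\cR F$. Lemma \ref{const} and the inequality $|\xi|^{1/3}\langle\eta\rangle\le|\xi|^{2/3}+\langle\eta\rangle^2$ show that $\|\delta_hV\|+\|\delta_h\nabla_wV\|\le C|h|^{1/3}\|\rho F\|$. Since $|\delta_h\rho^{-1}|+|\delta_h\nabla_w\rho^{-1}|\le C|h|\rho^{-1}$, it follows that
\begin{equation}\label{R3}
\|\rho\,\delta_h\nabla_w^k\cR F\|\le C|h|^{1/3}\|\rho F\|,\qquad k=0,1 .
\end{equation}

\textbf{Step 2. A formula for $\nabla_wU$.}
Put $\mathcal D=\nabla_y-A\nabla_w$. Then
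\[
\nabla_w\cP=\cP\nabla_w+\mathcal D,\qquad\mathcal D\cP=(\cP-A)\mathcal D .
\]
On vector valued functions let $\cR'=(\cP+\lambda-A)^{-1}=e^{tA}\cR e^{-tA}$. This operator commutes with $\cR$. It satisfies \eqref{R1}, because $e^{tA}$ is orthogonal. The commutation relations give $\mathcal D\cR=\cR'\mathcal D$ and
\[
\nabla_w\cR=\cR\nabla_w-\cR\mathcal D\cR=\cR\nabla_w-\cR'\cR\mathcal D .
\]
Set $F=\cP U$ and $G=\nabla_wU$. From $\mathcal DU=\nabla_wF-\cP G$ we get $\cR\mathcal DU=\cR\nabla_wF-G+\lambda\cR G$. Differentiating $U=\cR F+\lambda\cR U$, we conclude that
\[
G=\nabla_w\cR F+\lambda\cR G-\lambda\cR'\big(\cR\nabla_wF-G+\lambda\cR G\big).
\]
The right side involves only $F$ and $G$. Applying $\nabla_w$ and using \eqref{R1} and \eqref{R2} gives \eqref{loc1}. When $A=0$ we have $\cR'=\cR$, and applying $\delta_h$ gives \eqref{loc2} by \eqref{R3}.
\end{proof}

\section{Proof of Theorem \ref{upper}}

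For a function $g$ on $\T^d\times\R^d$ we put
\[
\cN(g)=\sup_{h\ne0}|h|^{-1/3}\|g(\cdot+h,\cdot)-g\| .
\]

\subsection{Freezing the field along trajectories}

\begin{prop}\label{freeze}
Let $R,\kappa\ge1$, and let $A$ be a smooth magnetic field with $R\|\nabla A\|_{L^\infty}\le\kappa^4$. If $u\in\cS$ is supported in $\{|v|\le R\}$, then
\[
\|\nabla_v^2u\|\le C\big(\|P_Au\|+\kappa\|\nabla_vu\|\big).
\]
If in addition $\|A\|_{L^\infty}\le\kappa^2$, then $\cN(\nabla_vu)$ satisfies the same bound.
\end{prop}

\begin{proof}
Given $(x_0,v_0)$, let $(X,V)$ be the value at time $\kappa^{-2}t$ of the solution of $\dot X=V$, $\dot V=A(X)V$ starting from $(x_0,v_0)$. Note that $|V|=|v_0|$. Define
\[
U(t,y,w)=u(x,v),\qquad x=X+\kappa^{-3}y,\quad v=V+\kappa^{-1}w .
\]
With $A_0=\kappa^{-2}A(x_0)$, the chain rule gives
\[
\kappa^2\cP_{A_0}U=P_Au+e\cdot\nabla_vu,\qquad e=(A(X)-A(x))v+\kappa^{-1}(A(x_0)-A(X))w .
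\]
On the support of $U$ we have $|v|\le R$. Hence $|v_0|\le R(1+|w|)$ and $|X-x_0|\le\kappa^{-2}|t|R(1+|w|)$, so that
\[
|e|\le\kappa^{-3}R\|\nabla A\|_{L^\infty}\big(|y|+|t||w|(1+|w|)\big)\le C\kappa\langle z\rangle^3 .
\]
Inequality \eqref{loc1} now reads
\[
\int\rho^2|\nabla_v^2u(x,v)|^2\,dz\le C\int\rho^2\big(|P_Au(x,v)|^2+\kappa^2\langle z\rangle^6|\nabla_vu(x,v)|^2\big)\,dz .
\]
We integrate in $(x_0,v_0)$. For fixed $z$, the map $(x_0,v_0)\mapsto(x,v)$ preserves the measure of $\T^d\times\R^d$. Since $\langle z\rangle^3\rho\in L^2$, the first assertion follows.

If $\|A\|_{L^\infty}\le\kappa^2$, we may take $A_0=0$ instead, which changes $e$ by at most $\kappa|w|$. The same argument with \eqref{loc2} bounds $|h|^{-1/3}\|\delta_h\nabla_vu\|$ for $|h|\le\kappa^{-3}$. For $|h|>\kappa^{-3}$ this quantity is at most $2\kappa\|\nabla_vu\|$.
\end{proof}

\subsection{A multiplier inequality}

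\begin{lem}\label{mult}
Let $1/\ell$ be a positive integer, and divide $\T^d$ into cubes $Q$ of side $\ell$. For all functions $a(x)$ and $g(x,v)$,
\[
\|ag\|\le C\max_Q\Big(\frac1{|Q|}\int_Q|a|^{4d}\Big)^{1/(4d)}\big(\|g\|+\ell^{1/3}\cN(g)\big).
\]
\end{lem}

\begin{proof}
We may assume that the maximum equals $1$. Let $\gamma(x)=\|g(x,\cdot)\|_{L^2_v}$. H\"older's inequality and the Sobolev embedding $H^{1/4}(Q)\subset L^q(Q)$, $\frac1q=\frac12-\frac1{4d}$, give
\[
\int_Q|a|^2\gamma^2\le C\int_Q\gamma^2+C\ell^{1/2}\iint_{Q\times Q}\frac{|\gamma(x)-\gamma(y)|^2}{|x-y|^{d+1/2}}\,dx\,dy .
\]
We have $\|\gamma(\cdot+h)-\gamma\|\le|h|^{1/3}\cN(g)$. So the sum over $Q$ of the last terms is at most
\[
C\ell^{1/2}\cN(g)^2\int_{|h|\le\sqrt d\,\ell}|h|^{1/6-d}\,dh\le C\ell^{2/3}\cN(g)^2.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Let $B_\ell$ be the convolution of $B$ with a standard nonnegative mollifier supported in the ball of radius $\ell\le1$. In each of the two cases we find a number $\Lambda\ge1$, of the size claimed for $\cC(B)$, such that
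\begin{equation}\label{ball}
\|\nabla_v^2u\|\le C\big(\|P_Bu\|+\Lambda R\|\nabla_vu\|\big)
\end{equation}
for every integer $R\ge1$ and every $u\in\cS$ supported in $\{|v|\le R\}$.

\subsubsection{First step: case {\rm ii)}}
Take $\Lambda=(1+[B]_\alpha)^{1/(1+3\alpha)}$ and $A=B_\ell$ with $\ell=\Lambda^{-3}$. Then
\[
\|B-A\|_{L^\infty}\le[B]_\alpha\ell^\alpha\le\Lambda,\qquad\|\nabla A\|_{L^\infty}\le C[B]_\alpha\ell^{\alpha-1}\le C\Lambda^4 .
\]
Proposition \ref{freeze} applies with $\kappa=C\Lambda R$, and $\|P_Au\|\le\|P_Bu\|+\Lambda R\|\nabla_vu\|$. This proves \eqref{ball}.

\subsubsection{Second step: case {\rm i)}}
The John-Nirenberg inequality \cite{JN} implies $\int_Q|B-B_Q|^{4d}\le C|Q|\,\|B\|_*^{4d}$. Comparing means on nested cubes, we get the usual bounds
\[
\ell\|\nabla B_\ell\|_{L^\infty}+\Big(\frac1{|Q|}\int_Q|B-B_\ell|^{4d}\Big)^{1/(4d)}\le C\|B\|_*,\qquad
\|B_\ell\|_{L^\infty}\le|\bar B|+C\|B\|_*\log\frac2\ell,
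\]
where $Q$ is any cube of side $\ell$.

Let $\Lambda$ be the least integer larger than $C_0(1+\|B\|_*+|\bar B|)$. Put $\kappa=\Lambda R$, $\ell=\kappa^{-3}$ and $A=B_\ell$. If $C_0=C_0(d)$ is large, both hypotheses of Proposition \ref{freeze} hold. By Lemma \ref{mult},
\[
\|(P_A-P_B)u\|\le CR\|B\|_*\big(\|\nabla_vu\|+\kappa^{-1}\cN(\nabla_vu)\big)\le\frac C{C_0}\big(\kappa\|\nabla_vu\|+\cN(\nabla_vu)\big).
\]
For large $C_0$ the last term is absorbed, and we obtain \eqref{ball} in the stronger form
\begin{equation}\label{ballBMO}
\|\nabla_v^2u\|+\cN(\nabla_vu)\le C\big(\|P_Bu\|+\Lambda R\|\nabla_vu\|\big).
\end{equation}

\subsubsection{Third step: summation over the speeds}
Choose radial functions $\chi_j\in C_0^\infty(\R^d_v)$, $j\ge0$, such that $\sum\chi_j^2=1$, $\langle v\rangle$ is comparable to $2^j$ on the support of $\chi_j$, and $|\nabla^k\chi_j|\le C2^{-jk}$ for $k\le2$. They commute with $Y_B$. For $u\in\cS$, we apply \eqref{ball} to $\chi_ju$ with $R$ comparable to $2^j$, and we sum the squares. This gives
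\[
\|\nabla_v^2u\|\le C\big(\|P_Bu\|+\Lambda\|\langle v\rangle\nabla_vu\|+\Lambda\|u\|\big).
\]
By Lemma \ref{weight}, the right side is at most $C\Lambda(\|K_Bu\|+\|u\|)$. The same lemma bounds the other terms of $\|u\|_{\tilde B^2}$. Since $Y_Bu=P_Bu+\Delta_vu$, we obtain $\cC(B)\le C\Lambda$. \qed

\section{Proof of Theorem \ref{lower}}

\subsection{Preliminaries}
It suffices to treat $d=2$. Indeed, we can extend a $2\times2$ field $B(x_1,x_2)$ by zero entries, and multiply the test functions by $\exp(-(v_3^2+\dots+v_d^2)/4)$. For $d=2$ we write $v=r(\cos\theta,\sin\theta)$, and we identify a field with the scalar function $b$ such that $(Bv)\cdot\nabla_v=b\,\partial_\theta$. Both parts of the theorem will follow from the next statement.

\begin{prop}\label{example}
There are absolute constants $c,C,R_0,n_0>0$ with the following property. Let $R\ge R_0$, let $n\ge n_0$ be an integer, and put $\Lambda=32^n$. Then there are $B\in C^\infty(\T^2)$ and a nonzero $u\in C_0^\infty(\T^2\times\R^2)$, both supported in $\{|x_1|<1/R\}$, such that
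\[
|B|\le C\Lambda,\qquad|\nabla B|\le CR^3\Lambda^4,\qquad\|\partial_{v_2}^2u\|\ge c\Lambda\big(\|K_Bu\|+\|u\|\big).
\]
\end{prop}

We look for $B$ in the form $R^2b(Rx)$, and we take $(Rx,v/R)$ as new variables, again denoted by $(x,v)$. Then $R^{-2}(K_B+1)$ becomes
\begin{equation}\label{L}
L=v\cdot\nabla_x+b(x)\partial_\theta-\beta^2\Delta_v+\frac{|v|^2}4,\qquad\beta=R^{-2},
\end{equation}
on $(\R/R\mathbb Z)^2\times\R^2$. We shall construct $b$ together with a function $\Phi$ such that $L^*\Phi$ is small in $L^1$. Pairing with $\Phi$ will show that a bounded solution carries a fixed fraction of its flux into a very narrow range of directions.

We put $p=32$. We fix a smooth nondecreasing function $S$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. We also fix a nonzero $\zeta\in C_0^\infty((1,2))$ with $0\le\zeta\le1$. A beam of angular width $\sigma$ is described by
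\[
G_\sigma(v)=\zeta(r)\Big(1-S\Big(\frac{1-\cos\theta}{\sigma^2}\Big)\Big).
\]
In this section $c$ and $C$ denote positive absolute constants.

\subsection{Construction of one channel}
Let $\eps>0$ be small, and let $\sigma,\ell,T>0$ satisfy
\begin{equation}\label{par}
\sigma\le\eps^4,\qquad\ell\le\eps^3\sigma T,\qquad T\le\eps,\qquad\beta^2T\le\eps\sigma^2 .
\end{equation}
Put $\mu=\sigma/\eps^2$ and $\delta=\eps\ell/\sigma$, so that $\eps\ell\le\delta\le\eps^4T$. We are given an entrance $I^-=[\gamma_-,\gamma_-+\ell]$ and an exit $I^+=[\gamma_+,\gamma_++p\ell]$ with
\begin{equation}\label{shift}
|\gamma_+-\gamma_-|\le2p^3\mu T .
\end{equation}
Define
\[
\gamma(x_1)=\gamma_-+(\gamma_+-\gamma_-)S(x_1/T),\quad g(x_1)=1+(p-1)S(x_1/T),\quad q=\frac{x_2-\gamma(x_1)}{\ell g(x_1)} .
\]
The \emph{channel} is the set $\Omega=\{0\le x_1\le T,\ 0<q<1\}$.

\begin{lem}\label{channel}
If $\eps$ is smaller than an absolute constant, there are smooth functions $b(x)$ and $\Phi(x,v)\in[0,1]$, defined for $0\le x_1\le T$ and supported in $\{x\in\Omega\}$, with the following properties.
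\begin{enumerate}
\item[a)] $b=0$ for $x_1\notin[\delta,T-\delta]$, $|b|\le C\sigma^2/(\eps\ell)$, and $|\nabla b|\le C\sigma^2/(\eps\ell)^2$.
\item[b)] On the support of $\Phi$ we have $|v|\le2$ and $v_1\ge\frac12$, and also $|v_2|\le4\sigma$ when $x_1\ge\frac34T$. For every $x_1\in[0,T]$,
\[
c\,\ell\sigma\le\int\Phi^2\,dx_2\,dv\le\int\Phi\,dx_2\,dv\le C\ell\sigma .
\]
\item[c)] $\|L^*\Phi\|_{L^1(\{0<x_1<T\})}\le C\eps\ell\sigma$.
\item[d)] $\big\|\Phi|_{x_1=0}-1_{I^-}G_\sigma\big\|_{L^1_{x_2,v}}+\big\|\Phi|_{x_1=T}-1_{I^+}G_{\sigma/p}\big\|_{L^1_{x_2,v}}\le C\eps\ell\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1. The field.}
Let $U(q)=4-4S(q/\eps)S((1-q)/\eps)$. This function vanishes on $[\eps,1-\eps]$ and equals $4$ near $0$ and $1$. We set
\[
b_0=-\frac{\sigma^2U'(q)}{\ell g^3},\qquad b=S\Big(\frac{x_1}\delta-1\Big)S\Big(\frac{T-x_1}\delta-1\Big)\,b_0 .
\]
The level curves of $q$ have slope $m=\gamma'+\ell g'q$. We also put $m_1=\gamma''+\ell g''q$. By \eqref{par} and \eqref{shift}, we have $|m|\le C\mu$ and $|m_1|\le C\mu/T$ in $\Omega$. In particular $|\nabla q|\le C/\ell$, and a) follows.

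\textbf{Step 2. The function $\Phi$.}
Let $\nu=\sqrt{1+m^2}$, and let $\psi=\theta-\arctan m$, taken in $(-\pi,\pi]$. For $x\in\Omega$ define
\[
W=\ell g^3\Big(\gamma''q+\frac12\ell g''q^2\Big),\qquad
J=\frac{g^2\nu(1-\cos\psi)+W}{\sigma^2}+\frac{U(q)}r,
\]
and $\Phi=\zeta(r)(1-S(J))$. If $W_1$ denotes the derivative of $W$ in $x_1$ at fixed $q$, then
\begin{equation}\label{W}
|W|+T|W_1|\le C\ell\mu/T\le C\eps\sigma^2 .
\end{equation}
So $|W|\le\sigma^2/8$ for small $\eps$. It follows that $\Phi$ vanishes near $q=0$ and $q=1$, and we extend it by zero. It also follows that $|\psi|\le2\sigma$ on the support of $\Phi$, and that $\Phi=\zeta(r)$ when $\eps\le q\le1-\eps$ and $|\psi|\le c\sigma$. For $x_1\le T/4$ we have $m=W=0$ and $g=1$. For $x_1\ge3T/4$ we have $m=W=0$ and $g=p$. These facts prove b). They also prove d), since the two differences in d) vanish for $\eps\le q\le1-\eps$.

\textbf{Step 3. $J$ is almost conserved.}
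Let $Y=v\cdot\nabla_x+b_0\partial_\theta$. We have
\[
\nu v_1=r(\cos\psi-m\sin\psi),\qquad Yq=\frac{r\nu\sin\psi}{\ell g},\qquad Ym=m_1v_1+\frac{g'}g\,r\nu\sin\psi,
\]
as well as $Yr=0$ and $Y\psi=b_0-\nu^{-2}Ym$. The two terms of $\sigma^2YJ$ which contain $U'$ are $g^2\nu b_0\sin\psi$ and $\sigma^2r^{-1}U'(q)Yq$, and they cancel. Using $\partial_qW=\ell g^3m_1$, we are left with
\begin{align*}
\sigma^2YJ={}&gg'\big(2\nu v_1(1-\cos\psi)-r\sin^2\psi\big)+g^2m_1\Big(r\nu-\frac{v_1}\nu\Big)\sin\psi\\
&+\frac{g^2m}\nu\,(Ym)(1-\cos\psi)+v_1W_1 .
\end{align*}
On the support of $\Phi$ we have $|\psi|\le2\sigma\le2\mu$, and therefore
\begin{gather*}
2\nu v_1(1-\cos\psi)-r\sin^2\psi=-r(1-\cos\psi)(1-\cos\psi+2m\sin\psi)=O(\mu\sigma^3),\\
r\nu-v_1/\nu=O(\mu^2),\qquad Ym=O(\mu/T).
\end{gather*}
The first three terms of $\sigma^2YJ$ are thus $O(\mu^3\sigma/T)$, and $\mu^3=\sigma^3/\eps^6\le\eps^2\sigma$. With \eqref{W}, this gives $|Y\Phi|\le C\eps/T$.

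\textbf{Step 4. Proof of c).}
The support of $\Phi$ has measure at most $CT\ell\sigma$. On it we have $|\partial_\theta\Phi|\le C/\sigma$ and $|\Delta_v\Phi|\le C/\sigma^2$. By Step 3 and \eqref{par},
\[
\big\|(-Y-\beta^2\Delta_v+|v|^2/4)\Phi\big\|_{L^1}\le C\Big(\eps+\frac{\beta^2T}{\sigma^2}+T\Big)\ell\sigma\le C\eps\ell\sigma .
\]
The remaining term is $(b_0-b)\partial_\theta\Phi$, which is bounded by $C\sigma/(\eps\ell)$. On its support, $x_1$ lies within $2\delta$ of $0$ or $T$, and $q\notin[\eps,1-\eps]$. This support has measure at most $C\delta\eps\ell\sigma$. The $L^1$ norm of this term is therefore at most $C\delta\sigma^2=C\eps\ell\sigma$.
\end{proof}

\subsection{The tree of channels}
Let $\eps_0$ be a small number, to be fixed below. Until then, all constants are independent of $\eps_0$. Let $R\ge R_0:=\eps_0^{-2}$, $n\ge1$ and $\Lambda=p^n$. For $0\le k\le n$ we set
\[
\eps_k=\eps_02^{-\min(k,n-k)},\qquad\sigma_k=\beta p^{-k},\qquad T_k=\eps_kp^{-2k},\qquad\ell_k=\frac{\eps_0^5\,\beta p^{-2k}}{\Lambda\,\eps_k}.
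\]
These parameters satisfy \eqref{par}, because $\beta\le\eps_0^4$, $\beta^2T_k=\eps_k\sigma_k^2$ and
\[
\frac{\ell_k}{\eps_k^3\sigma_kT_k}=p^{\min(k,n-k)+k-n}\le1 .
\]
Put $a_k=\sigma_kT_k/\eps_k^2=\beta p^{-3k}/\eps_k$. Then $p\ell_k\le p\eps_k^5a_k\le a_k$. For $k<n$, the number
\[
N_k:=\frac{p\ell_k}{\ell_{k+1}}=\frac{a_k}{a_{k+1}}\in\{p^3/2,\ p^3,\ 2p^3\}
\]
is an integer. With $M_k=N_0\cdots N_{k-1}$ and $M_0=1$, we have
\begin{equation}\label{etendue}
M_k\ell_k\sigma_k=\ell_0\sigma_0=:E,\qquad M_ka_k=a_0<1,\qquad\sum_{k=0}^n\eps_k\le4\eps_0 .
\end{equation}
Let $\tau_k=\sum_{j<k}T_j$ and $X=\tau_{n+1}$, so that $\eps_0=T_0\le X\le2T_0$.

Generation $k$ consists of $M_k$ channels with parameters $(\eps_k,\sigma_k,\ell_k,T_k)$, translated to the strip $\tau_k\le x_1\le\tau_{k+1}$. Their exits are
\[
I^+_{k,i}=[ia_k,\ ia_k+p\ell_k],\qquad0\le i<M_k .
\]
The entrance of generation $0$ is $[0,\ell_0]$. For $k\ge1$, we cut each exit of generation $k-1$ into $N_{k-1}$ intervals of length $\ell_k$. Numbered in increasing order, these intervals are the entrances $I^-_{k,i}$.

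If $i=N_{k-1}i'+j$ with $0\le j<N_{k-1}$, the left endpoints of $I^+_{k,i}$ and $I^-_{k,i}$ differ by $j(a_k-\ell_k)\le2p^3a_k$. So \eqref{shift} holds. At a given $x_1$, the endpoints of all the channels of a generation are obtained from the endpoints of their entrances and exits by the same convex combination. Hence the channels of a generation are disjoint.

From now on, $b$ and $\Phi$ denote the functions obtained by assembling those of Lemma \ref{channel}, extended by zero. The field $b$ is smooth and supported in $(0,X)\times(0,1)$. By a),
\begin{equation}\label{bb}
|b|\le C\eps_0^{-5}\beta\Lambda,\qquad|\nabla b|\le C\eps_0^{-10}\Lambda^4 .
\end{equation}
In $\{0<x_1<X\}$, the function $\Phi$ is smooth except for jumps at $x_1=\tau_k$. The entrances of generation $k$ tile the exits of generation $k-1$, and $\sigma_k=\sigma_{k-1}/p$. So by d) and \eqref{etendue}, the jump at $\tau_k$ has $L^1_{x_2,v}$ norm at most $C(\eps_{k-1}+\eps_k)E$. Together with c), this shows that $L^*\Phi$ is a measure in $\{0<x_1<X\}$, and that its total variation satisfies
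\begin{equation}\label{mass}
|L^*\Phi|\big(\{0<x_1<X\}\big)\le C\eps_0E .
\end{equation}

\subsection{Proof of Proposition \ref{example}}
Fix $\chi_0\in C_0^\infty((0,1))$ with values in $[0,1]$, equal to $1$ on $[\frac14,\frac34]$. Put
\[
\lambda=\frac1{2X}\ge1,\qquad f=\lambda\,\chi_0(x_1/T_0)\,\Phi,\qquad u=(L+\lambda)^{-1}f .
\]
The function $f$ is smooth and $0\le f\le\lambda$. By Lemma \ref{smooth} and b), $u$ is smooth and
\begin{equation}\label{u}
0\le u\le1,\qquad\lambda\int u\le\int f\le CE,\qquad\|f\|^2\le C\lambda E .
\end{equation}
Let $\delta=\eps_n\ell_n/\sigma_n=\eps_0^5\Lambda^{-2}$, and let $Z=\{X-\delta<x_1<X\}$. By a), the field vanishes for $X-\delta\le x_1\le2X$.

\subsubsection{First step: the beam reaches $Z$}
Let $\vartheta(x_1)$ be the continuous function which equals $x_1/X$ on $[0,X-\delta]$, is affine on $[X-\delta,X]$, and vanishes outside $(0,X)$. Pairing the equation for $u$ with $\vartheta\Phi$, we get
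\[
\int f\vartheta\Phi=\int u\vartheta\,d(L^*\Phi)+\int u\,(\lambda\vartheta-v_1\vartheta')\,\Phi .
\]
The left side is at least $cE$, by b). The first term on the right is at most $C\eps_0E$, by \eqref{mass} and \eqref{u}. On the support of $\Phi$ we have $\frac12\le v_1\le2$. Hence $\lambda\vartheta-v_1\vartheta'$ is nonpositive there for $x_1<X-\delta$, and at most $3/\delta$ in $Z$. We now fix $\eps_0$ small enough, and we obtain
\begin{equation}\label{arrive}
\int_Zu\,\Phi\ge c_1\delta E
\end{equation}
with an absolute constant $c_1>0$. From here on $\eps_0$ is an absolute constant, and $\lambda\le C$.

\subsubsection{Second step: an upper bound for the forward mass in $Z$}
Let $\Gamma=\{v_1\ge\frac12,\ |v|\le3\}$. Choose a nonnegative $\varphi\in C_0^\infty(\{v_1>0\})$ with $v_1\varphi\ge1$ on $\Gamma$. Let $\vartheta_1(x_1)$ be the continuous function which vanishes outside $(X-\delta,2X)$, equals $1$ at $X$, and is affine on $[X-\delta,X]$ and on $[X,2X]$. Both $b$ and $f$ vanish on its support. Therefore
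\[
\int u\,v_1\vartheta_1'\varphi=\int u\,\vartheta_1\big(\lambda+|v|^2/4-\beta^2\Delta_v\big)\varphi .
\]
Here $\vartheta_1'=1/\delta$ in $Z$, and $|\vartheta_1'|\le2\lambda$ elsewhere. By \eqref{u},
\begin{equation}\label{forward}
\int_{Z\cap\{v\in\Gamma\}}u\le C\delta\lambda\int u\le C\delta E .
\end{equation}

\subsubsection{Third step: concentration in $v_2$}
Let $N$ be a large absolute constant and $\eta=N\sigma_n$. We choose $n_0$ with $p^{n_0}\ge N$, so that $\eta\le1$ for $n\ge n_0$. Let
\[
\mathcal Mu(x,v)=\frac1{2\eta}\int_{-\eta}^\eta u(x,v_1,v_2+s)\,ds .
\]
By b), we have $0\le\mathcal M\Phi\le\frac4N1_\Gamma(v)$ in $Z$. So \eqref{forward} gives, for $N$ large,
\[
\int_Z(\mathcal Mu)\,\Phi=\int_Zu\,\mathcal M\Phi\le\frac{c_1}2\,\delta E .
\]
We subtract this from \eqref{arrive}. Taylor's formula and the bound $\int_Z\Phi^2\le C\delta E$ then give
\[
\frac{c_1}2\,\delta E\le\int_Z(u-\mathcal Mu)\,\Phi\le C\eta^2(\delta E)^{1/2}\,\|\partial_{v_2}^2u\|_{L^2(Z\cap\{|v|\le3\})} .
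\]
Since $\eta=N\beta/\Lambda$ and $\delta=\eps_0^5\Lambda^{-2}$, we conclude that
\begin{equation}\label{big}
\beta^2\|\partial_{v_2}^2u\|_{L^2(Z\cap\{|v|\le3\})}\ge c\Lambda E^{1/2}.
\end{equation}

\subsubsection{Fourth step: cut-off}
Put $u_1=\chi_1(x_1)\chi_2(v)u$. Here $\chi_1\in C_0^\infty((-1,1))$ equals $1$ on $[0,\frac12]$, and $\chi_2\in C_0^\infty(\R^2)$ is radial and equals $1$ for $|v|\le4$. The energy inequality $\beta^2\|\nabla_vu\|^2+\lambda\|u\|^2\le\|f\|\,\|u\|$ and \eqref{u} give
\[
\|Lu_1\|+\|u_1\|\le C\big(\|f\|+\|u\|+\beta^2\|\nabla_vu\|\big)\le CE^{1/2}.
\]
By \eqref{big}, we have $u_1\ne0$ and $\beta^2\|\partial_{v_2}^2u_1\|\ge c\Lambda(\|Lu_1\|+\|u_1\|)$. In the original variables, $R^2\beta^2\partial_{v_2}^2$ becomes $\partial_{v_2}^2$ and $R^2L$ becomes $K_B+1$. So $u_1$ is the required function. The bounds on $B=R^2b(Rx)$ follow from \eqref{bb}. \qed

\subsection{End of the proof}
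\emph{Part {\rm i)}.} Apply Proposition \ref{example} with $R=R_0$. Since $[B]_\alpha\le(2\|B\|_{L^\infty})^{1-\alpha}\|\nabla B\|_{L^\infty}^\alpha$, there is an absolute constant $C_1$ such that
\[
\|B\|_{L^\infty}+[B]_\alpha\le C_1\Lambda^{1+3\alpha},\qquad\cC(B)\ge c\Lambda .
\]
We take the largest $n\ge n_0$ with $C_132^{n(1+3\alpha)}\le M$. If there is no such $n$, then $M$ is bounded by an absolute constant and we take $B=0$. The function $e^{-|v|^2/4}$ shows that $\cC(0)\ge1$.

\emph{Part {\rm ii)}.} For each $n\ge n_0$ apply Proposition \ref{example} with $R=R_n$, where $R_n\ge\max(R_0,2^{n^2})$ and $R_{n+1}\ge3R_n$. Translate the resulting field and function by $3/R_n$ in $x_1$, and call them $B_n$ and $u_n$. They are supported in the disjoint strips $\{2/R_n<x_1<4/R_n\}$.

For a cube $Q$ of side $\ell\le1$,
\[
\frac1{|Q|}\int_Q|B_n|^2\le C\,32^{2n}\min\Big(1,\frac2{R_n\ell}\Big).
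\]
Since $\omega\ge1$ and $\omega(\ell)\to\infty$ as $\ell\to0$, we can choose $R_n$ so large that the right side is at most $2^{-n}\omega(\ell)$ for all $\ell\in(0,1]$. Then $B=\sum B_n$ satisfies $\operatorname{osc}(B,Q)\le\omega(\ell)^{1/2}\le\omega(\ell)$. It belongs to every Lebesgue space of finite exponent, because $R_n\ge2^{n^2}$. Finally $K_Bu_n=K_{B_n}u_n$, so that $\cC(B)\ge c\,32^n$ for every $n\ge n_0$. \qed

\appendix
\section{Maximal accretivity for fields of bounded mean oscillation}

\begin{proof}[Proof of Corollary \ref{domain}]
We first show that $(K_B+1)C_0^\infty$ is dense in $L^2$. Let $B^{(k)}$ be the mollification of $B$ at scale $1/k$. It has mean $\bar B$, it satisfies $\|B^{(k)}\|_*\le\|B\|_*$, and it tends to $B$ in $L^{4d}$. Given $f\in L^2$, Lemma \ref{smooth} provides $u_k\in C_0^\infty$ such that $f_k=(K_{B^{(k)}}+1)u_k\to f$. By accretivity and Lemma \ref{weight}, the sequences $\langle v\rangle^2u_k$ and $\nabla_vu_k$ are bounded in $L^2$.

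Let $\chi_R(v)=\chi(v/R)$, where $\chi$ is smooth, radial, supported in the unit ball and equal to $1$ near $0$. Then
\[
(K_B+1)(\chi_Ru_k)=\chi_Rf_k-[\Delta_v,\chi_R]u_k+\big((B-B^{(k)})v\big)\cdot\nabla_v(\chi_Ru_k).
\]
For a fixed integer $R$, inequality \eqref{ballBMO} for $B^{(k)}$ shows that $\cN(\nabla_v(\chi_Ru_k))$ is bounded in $k$. By Lemma \ref{mult} with $\ell=1$, the last term tends to $0$ in $L^2$ as $k\to\infty$. The commutator term is $O(1/R)$, uniformly in $k$. Letting $k\to\infty$ and then $R\to\infty$ proves the density. Hence $\mathbf K_B$ is maximally accretive.

For $u\in L^2$, the magnetic term of $K_Bu$ is understood as the distribution $\operatorname{div}_v(u\,Bv)$. The reflection $v\mapsto-v$ conjugates $K_B^*$ to $K_{-B}$, so $(K_B^*+1)C_0^\infty$ is also dense. Thus $K_B+1$ is injective on $\{u\in L^2:K_Bu\in L^2\}$. Since $\mathbf K_B+1$ is onto, this space equals $D(\mathbf K_B)$.

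By Theorem \ref{upper}, the estimate \eqref{max} extends to $D(\mathbf K_B)$. Conversely, if $\|u\|_{\tilde B^2}<\infty$ and $Y_Bu\in L^2$, then $K_Bu\in L^2$.
\end{proof}

\end{document}
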